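\documentclass[a4paper]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\theoremstyle{remark}
\newtheorem{mybem}[mydef]{Remark}
\theoremstyle{plain}
\newtheorem{mysen}[mydef]{Theorem}
\newtheorem{mylem}[mydef]{Lemma}
\newtheorem{myfact}[mydef]{Fact}
\newtheorem*{myclaim}{Claim}
\newtheorem{mysenx}{Theorem}
\renewcommand{\themysenx}{\Alph{mysenx}}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Suc}{Suc}
\DeclareMathOperator{\Coll}{Coll}
\DeclareMathOperator{\Nt}{Nt}
\newcommand{\MM}{\mathrm{MM}}
\newcommand{\PFA}{\mathrm{PFA}}
\newcommand{\SRP}{\mathrm{SRP}}
\newcommand{\FA}{\mathrm{FA}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\dA}{\mathbb{A}}
\newcommand{\dN}{\mathbb{N}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dQ}{\mathbb{Q}}
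\newcommand{\dR}{\mathbb{R}}
\newcommand{\dS}{\mathbb{S}}
\newcommand{\uhr}{\upharpoonright}

\title{On Martin's Maximum and Chang's Conjecture for $\aleph_{\omega}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E04, 03E35, 03E57, 54A25}
\keywords{Martin's Maximum, Chang's Conjecture, Scales, Noetherian Type}

\begin{document}

\begin{abstract}
We define a forcing order which adds a witness to the failure of Chang's Conjecture for $\aleph_{\omega}$ and which has master conditions even for models whose supremum is a bad point of a scale. With it we show that a sparse cofinal family in $[\aleph_{\omega}]^{\omega}$ can coexist with $\PFA^{++}$, $\SRP$, $\MM^{++}$ for posets up to any prescribed size, and the absence of good scales in every product of the $\aleph_n$. This gives a negative answer, for every bounded fragment of Martin's Maximum, to a question of Kojman, Milovich and Spadaro. For the full axiom the question remains open.
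\end{abstract}

\maketitle

In \cite{LMS}, Levinski, Magidor and Shelah proved the consistency of Chang's Conjecture for $\aleph_{\omega}$, that is, of $(\aleph_{\omega+1},\aleph_{\omega})\twoheadrightarrow(\aleph_1,\aleph_0)$. The basic obstruction to this principle is a \emph{sparse} cofinal family of countable subsets of $\aleph_{\omega}$. Kojman, Milovich and Spadaro \cite{KMS} related such families to the Noetherian type of $(2^{\aleph_{\omega}})_{\delta}$, the Cantor cube with the countable box topology. A good scale produces a sparse cofinal family, and then the Noetherian type is $\aleph_1$. Under Chang's Conjecture for $\aleph_{\omega}$ there is no such family, by an argument of Soukup, and under Martin's Maximum the Noetherian type is at most $\aleph_2$ (see \cite{KMS} and \cite{Spadaro}). Magidor had shown that $\MM$ refutes the existence of a good scale (see \cite{CM}), and it is asked in \cite{KMS} whether $\MM$ implies that the Noetherian type equals $\aleph_2$.

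We approach this question with the method by which Jakob \cite{Jakob} separated the variants of Friedman's Property. One adds a witness to the failure of a property by initial segments, in such a way that the union of a sufficiently generic filter is again a condition. This preserves Martin's Maximum for exactly those posets which respect the witness. At $\aleph_{\omega+1}$ there is a new difficulty. A model of size $\omega_1$ misses most ordinals below its supremum, and sparseness on the model says nothing about the members of the family which are indexed in the gaps. We therefore use a stronger witness which can be pulled back from the gaps into the model. It is still weak enough to be compatible with the absence of good scales.

We do not decide the question for $\MM$ itself. We show that the answer is negative for every fragment of $\MM^{++}$ given by a bound on the size of the posets, even after adding $\PFA^{++}$, $\SRP$ and the conclusion that no good scale exists. We also determine exactly which posets are left out.

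Section 1 fixes our notions and states the results. Section 2 contains the combinatorics of the witness, and in section 3 we define the posets adding it. In section 4 we show that the corresponding maximal version of $\MM^{++}$ holds in the extension. In section 5 we derive from this axiom that there are no good scales, and we finish the proofs of the main theorems.

\section{Introduction and Preliminaries}

Throughout, $\lambda:=\aleph_{\omega}$, $\lambda_n:=\aleph_{n+2}$ and $\Pi:=\prod_{n<\omega}\lambda_n$. When we pass to a forcing extension, these symbols and $\lambda^+$ keep their ground model meaning. ``Almost all'' means ``all but finitely many''. For an infinite $B\subseteq\omega$ we write $f<_Bg$ if $f(n)<g(n)$ for almost all $n\in B$, and we write $<^*$ for $<_{\omega}$. Stronger conditions are smaller. A poset is \emph{ssp} if it preserves stationary subsets of $\omega_1$.

\begin{mydef}
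\begin{enumerate}
\item A family $\mathcal{F}\subseteq[\lambda]^{\omega}$ is \emph{sparse} if every countable set includes only countably many of its members. It is \emph{cofinal} if every countable subset of $\lambda$ is included in one of its members.
\item $(\aleph_{\omega+1},\aleph_{\omega})\twoheadrightarrow(\aleph_1,\aleph_0)$ states that every structure on $\lambda^+$ in a countable language has an elementary substructure $X$ of size $\omega_1$ such that $X\cap\lambda$ is countable.
\item The \emph{Noetherian type} $\Nt(Y)$ of a space $Y$ is the least infinite $\kappa$ such that $Y$ has a base in which every member is included in fewer than $\kappa$ members.
\end{enumerate}
\end{mydef}

\begin{mydef}
$\FA(\dQ)$ states that any $\omega_1$ many dense subsets of $\dQ$ are met by a filter. $\FA^{++}(\dQ)$ states that, given in addition names $(\dot{S}_i)_{i<\omega_1}$ for stationary subsets of $\omega_1$, the filter $F$ can be chosen so that each set $\{\xi\;|\;\exists q\in F\,(q\Vdash\check{\xi}\in\dot{S}_i)\}$ is stationary. $\MM^{++}$ and $\PFA^{++}$ assert $\FA^{++}(\dQ)$ for all ssp and for all proper $\dQ$, respectively.
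\end{mydef}

By \cite{FMS}, $\MM^{++}$ is consistent relative to a supercompact cardinal, and it implies $2^{\omega_1}=\omega_2$ and $\lambda^{\omega}=\lambda^+$. The strong reflection principle $\SRP$ follows from $\FA$ for the posets shooting a continuous chain through a projective stationary set. These posets are ssp and add no countable sequences (see \cite{FengJech}).

\begin{mydef}
Let $B\subseteq\omega$ be infinite. A \emph{scale} in $\prod_{n\in B}\lambda_n$ is a $<_B$-increasing and cofinal sequence $(g_{\alpha})_{\alpha<\lambda^+}$ in this product. An ordinal $\delta<\lambda^+$ of uncountable cofinality is \emph{good} for the scale if there are an unbounded $A\subseteq\delta$ and $m<\omega$ such that $(g_{\alpha}(n))_{\alpha\in A}$ is strictly increasing for every $n\in B\smallsetminus m$. The scale is \emph{good} if there is a club in $\lambda^+$ all of whose points of uncountable cofinality are good.
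\end{mydef}

If $\lambda^{\omega}=\lambda^+$, there is a scale in $\Pi$, since any $\lambda$ many members of $\Pi$ have a $<^*$-upper bound. Our main result is the following:

\begin{mysenx}\label{ThmA}
Assume $\MM^{++}$ and let $\theta$ be any cardinal. There is a forcing extension with the same $\omega_1$-sequences of ordinals and the same cardinals up to $\aleph_{\omega+1}$ in which the following hold:
\begin{enumerate}
\item There is a sparse cofinal family in $[\aleph_{\omega}]^{\omega}$. Consequently, Chang's Conjecture for $\aleph_{\omega}$ fails and $\Nt((2^{\aleph_{\omega}})_{\delta})=\aleph_1$.
\item $\PFA^{++}$ and $\SRP$ hold, and $\FA^{++}(\dQ)$ holds for every ssp poset $\dQ$ of size at most $\theta$.
\item For every infinite $B\subseteq\omega$, there is no good scale in $\prod_{n\in B}\lambda_n$.
\end{enumerate}
\end{mysenx}

The witness we add is formulated in terms of the next notion. From now on, $\vec{f}=(f_{\alpha})_{\alpha<\lambda^+}$ denotes a scale in $\Pi$.

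\begin{mydef}
Let $B\subseteq\omega$ be infinite and let $\delta\leq\lambda^+$ be a limit ordinal. A set $x\subseteq\lambda$ \emph{interleaves $\vec{f}\uhr\delta$ on $B$} if for every $\alpha<\delta$ there is $\beta<\delta$ such that $x$ meets the open interval $(f_{\alpha}(n),f_{\beta}(n))$ for almost all $n\in B$. We omit $B$ when $B=\omega$.
\begin{enumerate}
\item $I(B)$ is the set of all $\delta<\lambda^+$ of cofinality $\omega_1$ such that some countable set interleaves $\vec{f}\uhr\delta$ on $B$.
\item A poset $\dQ$ \emph{interleaves $\vec{f}$} if some condition forces that $\cf(\lambda^+)>\omega$ and that some countable set interleaves $\vec{f}$.
\item $\MM^{++}(\vec{f})$ states that $I(\omega)$ is nonstationary and that $\FA^{++}(\dQ)$ holds for every ssp poset $\dQ$ which does not interleave $\vec{f}$.
\end{enumerate}
\end{mydef}

Interleaving by a countable set is essentially the ``bad'' case of Shelah's trichotomy theorem \cite{ShelahCA}. Theorem \ref{ThmA} is a consequence of the following more precise statement:

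\begin{mysenx}\label{ThmB}
Let $\vec{f}$ be a scale in $\Pi$.
\begin{enumerate}
\item If $\MM^{++}$ holds and $\theta$ is a cardinal, there is a forcing extension as in Theorem \ref{ThmA} in which $\MM^{++}(\vec{f})$ holds and no ssp poset of size at most $\theta$ interleaves $\vec{f}$.
\item $\MM^{++}(\vec{f})$ is maximal: if it holds and $\dQ$ is an ssp poset which interleaves $\vec{f}$, then $\FA$ fails for the restriction of $\dQ$ below some condition.
\item If $\MM^{++}(\vec{f})$ holds and $B\subseteq\omega$ is infinite, then $I(B)$ is stationary if and only if $\omega\smallsetminus B$ is infinite.
\end{enumerate}
\end{mysenx}

Let us compare this with earlier work. By a theorem of Magidor, $\PFA$ is compatible with $\square_{\aleph_{\omega},\omega_2}$ (see \cite{CM}), and hence with a sparse cofinal family. Fragments of $\MM$ defined by a covering property, and their preservation under forcing, were studied by K\"onig and Yoshinobu \cite{KY}. Larson \cite{Larson} and Cox \cite{Cox} separated reflection principles by adding counterexamples over models of forcing axioms. In Magidor's model the sparse family comes from a good scale. To our knowledge, it was not known whether a sparse cofinal family can exist when there is no good scale at $\aleph_{\omega}$.

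\section{Interleaved Points}

We begin by showing that good points are not interleaved. We state this in a form which can also be used to prove strategic closure.

\begin{mylem}\label{GoodNotInt}
Let $\delta<\lambda^+$ be a limit ordinal, let $B\subseteq\omega$ be infinite and let $m<\omega$. Assume that $(g_i)_{i<\omega_1}$ is a sequence of functions with the following properties:
\begin{enumerate}
\item $(g_i(n))_{i<\omega_1}$ is strictly increasing for every $n\in B\smallsetminus m$.
\item For every $i<\omega_1$ there is $\alpha<\delta$ with $g_i<_Bf_{\alpha}$, and for every $\alpha<\delta$ there is $i<\omega_1$ with $f_{\alpha}<_Bg_i$.
\end{enumerate}
Then no countable set interleaves $\vec{f}\uhr\delta$ on $B$.
\end{mylem}

\begin{proof}
Suppose that $x$ interleaves $\vec{f}\uhr\delta$ on $B$. By (2), for every $i<\omega_1$ there are $j(i)>i$ and $n(i)\in B\smallsetminus m$ such that $x$ meets $(g_i(n(i)),g_{j(i)}(n(i)))$. Choose an uncountable $J\subseteq\omega_1$ on which $n(i)$ is constant and such that $j(i)<i'$ whenever $i<i'$ are in $J$. By (1), the intervals belonging to the elements of $J$ are pairwise disjoint. So $x$ is uncountable.
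\end{proof}

The next lemma weakens the hypothesis in the construction of a sparse family from a good scale in \cite{KMS}.

\begin{mylem}\label{Sparse}
Assume that $\lambda^{\omega}=\lambda^+$ and that $I(\omega)$ is nonstationary. Then there is a sparse cofinal family, Chang's Conjecture for $\aleph_{\omega}$ fails, and $\Nt((2^{\lambda})_{\delta})=\aleph_1$.
\end{mylem}

\begin{proof}
Let $C\subseteq\lambda^+$ be a club disjoint from $I(\omega)$.

\begin{myclaim}
If $x\subseteq\lambda$ is countable, only countably many $\alpha\in C$ satisfy $\im(f_{\alpha})\subseteq x$.
\end{myclaim}

\begin{proof}
Otherwise let $\delta$ be the supremum of the first $\omega_1$ many such $\alpha$. Then $\delta\in C$ and $\cf(\delta)=\omega_1$. Given $\alpha<\delta$, pick $\alpha'\in(\alpha,\delta)$ with $\im(f_{\alpha'})\subseteq x$. As $f_{\alpha}<^*f_{\alpha'}<^*f_{\alpha'+1}$, the set $x$ meets $(f_{\alpha}(n),f_{\alpha'+1}(n))$ for almost all $n$. Thus $\delta\in I(\omega)$, a contradiction.
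\end{proof}

Enumerate $[\lambda]^{\omega}$ as $(b_{\alpha})_{\alpha\in C}$ and put $a_{\alpha}:=b_{\alpha}\cup\im(f_{\alpha})$. The family $\{a_{\alpha}\;|\;\alpha\in C\}$ is cofinal, and it is sparse by the claim.

Let $e$ be the increasing enumeration of $C$. If $X\subseteq\lambda^+$ is closed under the functions $\gamma\mapsto f_{e(\gamma)}(n)$ for $n<\omega$ and $X\cap\lambda$ is countable, then $X$ is countable by the claim. So Chang's Conjecture fails.

For a countable partial function $\sigma$ from $\lambda$ to $2$, let $[\sigma]$ be the set of its total extensions. The sets $[\sigma]$ with $\sigma\colon a_{\alpha}\to 2$ for some $\alpha\in C$ form a base of $(2^{\lambda})_{\delta}$. Since $[\tau]\subseteq[\sigma]$ holds only if $\sigma\subseteq\tau$, each of them is included in only countably many others. Conversely, every base has infinitely many members containing a given point. The intersection of countably many of these is open, so it includes a member of the base. Hence the Noetherian type is $\aleph_1$.
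\end{proof}

Forcing axioms reflect interleaving from $\lambda^+$ to ordinals of cofinality $\omega_1$:

\begin{mylem}\label{Reflect}
Let $B\subseteq\omega$ be infinite. Assume that $\dQ$ preserves $\omega_1$ and forces that $\cf(\lambda^+)>\omega$ and that some countable set interleaves $\vec{f}$ on $B$. If $\FA(\dQ)$ holds, then $I(B)$ is stationary.
\end{mylem}

\begin{proof}
Let $C\subseteq\lambda^+$ be club. In an extension by $\dQ$, let $\{\xi_l\;|\;l<\omega\}$ interleave $\vec{f}$ on $B$. As $\cf(\lambda^+)>\omega$ there, we can recursively choose an increasing sequence $(\alpha_i)_{i<\omega_1}$ in $C$ and natural numbers $m_i$ and $l(i,n)$ such that
\[
f_{\alpha_i}(n)<\xi_{l(i,n)}<f_{\alpha_{i+1}}(n)\qquad\text{for all }i<\omega_1\text{ and }n\in B\smallsetminus m_i.
\]
This involves $\omega_1$ many names for ordinals. A filter deciding all of them yields objects with the same properties in the ground model. Then $\sup_{i<\omega_1}\alpha_i$ belongs to $C\cap I(B)$.
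\end{proof}

Lastly, we record a simple way to see that a poset does not interleave $\vec{f}$.

\begin{mylem}\label{Cover}
Assume that $\dQ$ forces every countable subset of $\lambda$ to be included in a ground model set of ground model size at most $\omega_1$. Then $\dQ$ does not interleave $\vec{f}$. In particular, this applies to proper posets and to posets adding no countable sequences.
\end{mylem}

\begin{proof}
Let $x\subseteq Y$, where $Y$ is such a ground model set. The function $n\mapsto\sup(Y\cap\lambda_n)$ lies in $\Pi$, so it is $<^*f_{\alpha}$ for some $\alpha$. Then $x$ misses $(f_{\alpha}(n),\lambda_n)$ for almost all $n$.
\end{proof}

\section{Adding Witnesses to the Failure of Chang's Conjecture}

In this section we assume $2^{\omega_1}=\omega_2$ and $\lambda^{\omega}=\lambda^+$. We use two posets. The first adds the witness, and the second ensures that no small ssp poset can interleave $\vec{f}$.

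\begin{mydef}
\begin{enumerate}
\item $\dP$ consists of the closed bounded subsets of $\lambda^+$ which are disjoint from $I(\omega)$, ordered by end-extension.
\item For a regular $\mu>2^{\lambda}$, $\dA(\mu)$ consists of the partial functions from $\mu\times\lambda$ to $\omega_1$ of size at most $\omega_1$, ordered by reverse inclusion.
\end{enumerate}
\end{mydef}

Both posets are countably closed. Recall that in the completeness game on a poset, two players build a descending sequence of conditions, with COM moving at even and limit stages. COM wins if the game can be played to its full length.

\begin{mylem}\label{StratClosed}
For every $k<\omega$, COM has a winning strategy in the completeness game on $\dP$ of length $\lambda_k+1$. Consequently, $\dP$ adds no sequences of ordinals of length $\lambda$.
\end{mylem}

\begin{proof}
At each even stage $i$ with $0<i\leq\lambda_k$, COM also chooses an auxiliary function $g_i\in\Pi$. Let $c$ be the union of the previous moves and let $\delta_i:=\sup(c)$. COM picks $g_i$ such that $f_{\delta_i}<^*g_i$ and such that $g_{i'}(n)<g_i(n)$ for all earlier $g_{i'}$ and all $n>k$. This is possible because $i<\lambda_n$ for $n>k$. Then COM picks a successor ordinal $\gamma_i>\delta_i$ with $g_i<^*f_{\gamma_i}$ and plays $c\cup\{\delta_i,\gamma_i\}$.

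We have to check that $\delta_i\notin I(\omega)$ when $i$ is a limit. In this case $\cf(\delta_i)=\cf(i)$, so we may assume $\cf(i)=\omega_1$. Any cofinal subsequence of the earlier functions $g_{i'}$ of ordertype $\omega_1$ satisfies the hypotheses of Lemma \ref{GoodNotInt} for $\delta_i$, with $B=\omega$ and $m=k+1$. So the move is legal.

It follows that $\dP$ adds no sequences of length $\lambda_k$ for any $k$. A sequence of length $\lambda$ is determined by the $\omega$-sequence of its restrictions to the $\lambda_k$, so it lies in the ground model as well.
\end{proof}

Fix $\mu$ and let $\dS:=\dP\times\dA(\mu)$. Let $G$ be $\dS$-generic. We write $V[G]=V[C][K]$, where $C$ is the club added by $\dP$ and $K\colon\mu\times\lambda\to\omega_1$ is the function added by $\dA(\mu)$.

By Lemma \ref{StratClosed}, $\dP$ preserves cofinalities up to $\lambda^+$. It preserves $\mu$ because it has size $2^{\lambda}$. In $V[C]$, the poset $\dA(\mu)$ has the same definition and is ${<}\,\omega_2$-closed. It is $\omega_3$-cc.\ there by a $\Delta$-system argument, as $2^{\omega_1}=\omega_2$. So $V[G]$ has the same $\omega_1$-sequences of ordinals as $V$ and the same cofinalities up to $\lambda^+$. In particular, $\vec{f}$ is still a scale, $\lambda^{\omega}=\lambda^+$ still holds, and the set $I(\omega)$ is unchanged. It is now nonstationary, since it is disjoint from $C$.

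The next lemma elaborates on the folklore observation that a Cohen subset of $\omega_2$ makes the Namba forcing of the ground model collapse $\omega_1$.

\begin{mylem}\label{SmallPosets}
In $V[G]$, no poset of size less than $\mu$ which preserves $\omega_1$ interleaves $\vec{f}$.
\end{mylem}

\begin{proof}
Let $\dQ$ be such a poset, without loss of generality on an ordinal below $\mu$. Let $\dot{x}$ be a $\dQ$-name for a function from $\omega$ to $\lambda$, given by countably many maximal antichains and the values which their members decide. The pair $(\dQ,\dot{x})$ is coded by a bounded subset of $\mu$. By the chain condition, there is $\zeta<\mu$ such that it belongs to
\[
V':=V[C][K\uhr((\mu\smallsetminus\{\zeta\})\times\lambda)].
\]
We have $V[G]=V'[h]$, where $h:=K(\zeta,\cdot)$ is generic for the partial functions from $\lambda$ to $\omega_1$ of size at most $\omega_1$.

Let $H$ be $\dQ$-generic over $V[G]$ and let $x$ be the range of $\dot{x}^H$. Then $x\in V'[H]$, and $h$ is generic over $V'[H]$ by the product lemma. Suppose that $x$ is not included in any set of $V'$ of size $\omega_1$. Then the domain of every condition omits an element of $x$, so by density $h$ maps $x$ onto $\omega_1$. This is impossible, since $\dQ$ preserves $\omega_1$ over $V[G]$. Hence Lemma \ref{Cover} applies.
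\end{proof}

\section{A Maximal Version of $\MM$ with Failure of Chang's Conjecture}

We use the following standard form of $\MM^{++}$, which goes back to Woodin (see \cite[Theorem 2.53]{Woodin}, and \cite[Section 2.3]{Cox} for the version with names).

\begin{myfact}\label{GenericModels}
Assume $\MM^{++}$. Let $\dR$ be ssp, let $\Theta$ be a sufficiently large regular cardinal and let $z\in H(\Theta)$. Then there are $W\prec H(\Theta)$ with $|W|=\omega_1\subseteq W$ and $\dR,z\in W$, and a filter $g$ on $\dR\cap W$, such that:
\begin{enumerate}
\item $g$ meets every dense subset of $\dR$ which belongs to $W$.
\item For every $\dR$-name $\dot{S}\in W$ for a stationary subset of $\omega_1$, the set $\{\xi\;|\;\exists r\in g\,(r\Vdash\check{\xi}\in\dot{S})\}$ is stationary.
\end{enumerate}
\end{myfact}

The following lemma is our counterpart of \cite[Observation 3.6]{Jakob} and provides the master conditions. It is the reason for working with interleaving instead of sparseness: a set which interleaves $\vec{f}$ below $\sup(W\cap\lambda^+)$ can be rounded up into $W$.

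\begin{mylem}\label{Master}
Assume that $\dR$ forces $|\lambda|=\omega_1$, and that it forces that either $\cf(\lambda^+)=\omega$ or no countable set interleaves $\vec{f}$. Let $W\prec H(\Theta)$ satisfy $|W|=\omega_1\subseteq W$ and $\dR,\vec{f}\in W$, and let $g$ be a filter as in Fact \ref{GenericModels}(1). Then $\delta:=\sup(W\cap\lambda^+)\notin I(\omega)$.
\end{mylem}

\begin{proof}
Let $\pi\colon\bar{W}\to W$ be the inverse of the Mostowski collapse, and denote preimages under $\pi$ by a bar. The filter $\bar{g}:=\pi^{-1}[g]$ is generic over $\bar{W}$. If $\overline{\lambda^+}$ has cofinality $\omega$ in $\bar{W}[\bar{g}]$, then $\cf(\delta)=\omega$ and we are done. So we may assume that no countable set of $\bar{W}[\bar{g}]$ interleaves $\bar{f}:=\pi^{-1}(\vec{f})$.

Suppose toward a contradiction that a countable $x\subseteq\lambda$ interleaves $\vec{f}\uhr\delta$. For $\xi<\lambda$, let $\xi^*$ be the least ordinal in $W$ which is at least $\xi$. Note that $\xi^*<\lambda$. The model $\bar{W}[\bar{g}]$ contains a surjection from $\omega_1$ onto $\bar{\lambda}$. Taking the image of a large enough countable ordinal, we obtain a set $y\subseteq\bar{\lambda}$ which is countable in $\bar{W}[\bar{g}]$ and contains $\pi^{-1}(\xi^*)$ for all $\xi\in x$.

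Let $\alpha\in W\cap\lambda^+$. There is $\beta<\delta$ such that $x$ meets $(f_{\alpha}(n),f_{\beta}(n))$ for almost all $n$, and by increasing $\beta$ we may assume $\beta\in W$. If $\xi$ lies in this interval, then $f_{\alpha}(n)<\xi^*\leq f_{\beta}(n)$, because $f_{\beta}(n)\in W$. Therefore $y$ meets $(\bar{f}_{\bar{\alpha}}(n),\bar{f}_{\bar{\beta}+1}(n))$ for almost all $n$. This shows that $y$ interleaves $\bar{f}$, a statement which is absolute to $\bar{W}[\bar{g}]$. We have reached a contradiction.
\end{proof}

\begin{mysen}\label{MaximalMM}
Assume $\MM^{++}$. Then $\dS$ forces $\MM^{++}(\vec{f})$.
\end{mysen}

\begin{proof}
We already know that $I(\omega)$ becomes nonstationary. Let $p\in\dS$ force that $\dot{\dQ}$ is ssp and does not interleave $\vec{f}$, that $(\dot{D}_i)_{i<\omega_1}$ are dense subsets of $\dot{\dQ}$, and that $(\dot{S}_i)_{i<\omega_1}$ are $\dot{\dQ}$-names for stationary subsets of $\omega_1$. We will find $q\leq p$ forcing that there is a filter as required. Let
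\[
\dR:=(\dS\uhr p)*\dot{\dQ}*\dot{\Coll}(\omega_1,\lambda).
\]
This poset is ssp. The last step adds no countable sets, so $\dR$ satisfies the hypotheses of Lemma \ref{Master}. Take $W$ and $g$ as in Fact \ref{GenericModels}, with all of the above objects in $W$.

\begin{myclaim}
The $\dS$-coordinates of the members of $g$ have a lower bound $q\in\dS$.
\end{myclaim}

\begin{proof}
The $\dA(\mu)$-coordinates form a directed set of size at most $\omega_1$, so their union $a$ is a condition. The $\dP$-coordinates are linearly ordered by end-extension, and by genericity their maxima are cofinal in $\delta:=\sup(W\cap\lambda^+)$. Their union $c$ is therefore a club in $\delta$ which is disjoint from $I(\omega)$. By Lemma \ref{Master}, $c\cup\{\delta\}\in\dP$. Put $q:=(c\cup\{\delta\},a)$.
\end{proof}

Let $G$ be $\dS$-generic with $q\in G$. It contains the first coordinate of every member of $g$. Hence the set
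\[
\{\dot{r}^G\;|\;(p',\dot{r},\dot{s})\in g\text{ for some }p',\dot{s}\}
\]
is directed, and it generates a filter $F$ on $\dot{\dQ}^G$. For each $i$, the conditions $(p',\dot{r},\dot{s})$ with $p'\Vdash\dot{r}\in\dot{D}_i$ form a dense set in $W$. So $F$ meets $\dot{D}_i^G$.

Finally, regard $\dot{S}_i$ as an $\dR$-name. As the collapse is countably closed, it names a stationary set, so its interpretation by $g$ is stationary in $V$ and thus in $V[G]$. The name does not depend on the last coordinate, so this interpretation is included in the interpretation of $\dot{S}_i^G$ by $F$.
\end{proof}

\section{Separating Sparse Families from Good Scales}

It remains to show that $\MM^{++}(\vec{f})$ rules out good scales. We use the diagonal Namba forcing from Magidor's argument (see \cite{CM}), but let it skip infinitely many of the $\lambda_n$. We will see that it then interleaves $\vec{f}$ on the coordinates it uses and is bounding on the others. The partition arguments are in the style of Rubin and Shelah \cite{RubinShelah}, and we give them in full. Up to the proofs of the main theorems, we work in $\ZFC$.

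Fix $B\subseteq\omega$ which is infinite and coinfinite. Let $(b_k)_{k<\omega}$ be its increasing enumeration and put $\kappa_k:=\lambda_{b_k}$.

\begin{mydef}
A \emph{node} is a finite sequence $t$ such that each $t(k)$ is an ordinal below $\kappa_k$ of cofinality $\omega$. The poset $\dN_B$ consists of the trees $T$ of nodes which have a \emph{stem} $s\in T$ such that:
\begin{enumerate}
\item Every $t\in T$ is comparable with $s$.
\item For every $t\in T$ extending $s$, the set $\Suc_T(t):=\{\zeta\;|\;t^{\frown}\zeta\in T\}$ is stationary in $\kappa_{|t|}$.
\end{enumerate}
It is ordered by inclusion. We write $T'\leq^*T$ if $T'\leq T$ and both have the same stem. For $t\in T$, $T_t$ consists of the nodes of $T$ comparable with $t$.
\end{mydef}

Let $T$ have a stem of length $m$. Suppose that at each stage $l<\omega$ we replace the part of the current tree above each node of length $m+l$ by a $\leq^*$-extension of that part. Then the intersection of the resulting trees is a $\leq^*$-extension of $T$. We refer to this construction as \emph{fusion}.

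Let $L$ be a set of nodes closed under initial segments. We define the \emph{escape rank} with respect to $(T,L)$ for certain nodes $t\in T$ extending the stem. If $t\notin L$, its rank is $0$. Otherwise its rank is the least $\rho>0$, if there is one, such that $t^{\frown}\zeta$ has rank less than $\rho$ for all but nonstationarily many $\zeta\in\Suc_T(t)$. A node without a rank lies in $L$ and has stationarily many successors without a rank. Thus:
\begin{equation}\label{NoRank}
\text{if the stem has no escape rank, there is }T'\leq^*T\text{ with }T'\subseteq L.\tag{$*$}
\end{equation}

\begin{mylem}\label{NambaBasic}
Let $T\in\dN_B$ have stem $s$ of length $m$.
\begin{enumerate}
\item Let $\nu<\kappa_m$ and let $(L_{\xi})_{\xi<\nu}$ be trees such that every branch of $T$ is a branch of some $L_{\xi}$. Then there are $T'\leq^*T$ and $\xi<\nu$ with $T'\subseteq L_{\xi}$.
\item Let $(D_l)_{l<\omega}$ be open dense sets. There is $T'\leq^*T$ such that for every $l$, every branch of $T'$ has an initial segment $t$ with $T'_t\in D_l$.
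\item Every name for an ordinal below $\omega_1^V$ is decided by some $T'\leq^*T$.
\end{enumerate}
\end{mylem}

\begin{proof}
(1) Otherwise, by \eqref{NoRank}, $s$ has an escape rank with respect to each $(T,L_{\xi})$. A union of $\nu$ many nonstationary subsets of $\kappa_k$ is nonstationary for $k\geq m$. So we can build a branch of $T$ which at each step lowers all of these ranks that are still positive. This branch leaves every $L_{\xi}$, a contradiction.

(2) By fusion it suffices to treat a single open dense set $D$. Say that a node $t\supseteq s$ is \emph{reachable} with rank $0$ if some $S\leq^*T_t$ is in $D$. Say that it is reachable with rank at most $\rho$ if stationarily many of its successors are reachable with rank less than $\rho$.

Suppose that $s$ is not reachable. An unreachable node has only nonstationarily many reachable successors, so there is $T^*\leq^*T$ all of whose nodes extending $s$ are unreachable. But the stem of an extension of $T^*$ in $D$ is reachable, a contradiction.

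So $s$ is reachable. We obtain $T'$ by keeping, at each node of positive rank, only the successors of smaller rank, and by using a witness $S\in D$ above each node of rank $0$.

(3) Let $\dot{\gamma}$ be the name. Apply (2) to the set of conditions deciding $\dot{\gamma}$ to obtain $T^0$. For $\xi<\omega_1$, let $L_{\xi}$ consist of those $t\in T^0$ such that $T^0_t$ does not decide $\dot{\gamma}$ to have a value other than $\xi$. By (1) there is $T'\leq^*T^0$ included in some $L_{\xi}$. Every $S\leq T'$ has a node $t$ such that $T^0_t$ decides $\dot{\gamma}$, and then $S_t$ forces $\dot{\gamma}=\check{\xi}$. Thus $T'$ forces $\dot{\gamma}=\check{\xi}$.
\end{proof}

The next two lemmas are due to Magidor (see \cite{CM}).

\begin{mylem}\label{NambaSSP}
$\dN_B$ is ssp.
\end{mylem}

\begin{proof}
Let $E\subseteq\omega_1$ be a stationary set of limit ordinals, let $\dot{C}$ be a name for a closed unbounded subset of $\omega_1^V$, and let $T$ have stem $s$ of length $m$. It suffices to find $\delta\in E$ and an extension of $T$ forcing $\check{\delta}\in\dot{C}$. This also shows that $\omega_1$ is preserved, since a cofinal $\omega$-sequence of successor ordinals would be a club missing $E$.

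By Lemma \ref{NambaBasic}(3), for every condition $S$ and every $\xi<\omega_1$ we can choose $\phi(S,\xi)\leq^*S$ and an ordinal $\gamma(S,\xi)>\xi$ which $\phi(S,\xi)$ forces into $\dot{C}$. For $\delta\in E$, fix a cofinal sequence $(\delta_l)_{l<\omega}$ in $\delta$. Let $T^{\delta}\leq^*T$ be the result of the fusion which at stage $l$ replaces the part $S$ above a node $t$ of length $m+l$ by $S^{\delta}_t:=\phi(S,\delta_l)$. Put $\gamma^{\delta}_t:=\gamma(S,\delta_l)$. Note that $S^{\delta}_t$ and $\gamma^{\delta}_t$ are definable from $T$, $\phi$, $\gamma$, $t$ and $\delta_0,\dots,\delta_l$, and that $t$ has the same successors in $T^{\delta}$ as in $S^{\delta}_t$.

Let $L^{\delta}$ consist of those $t\in T^{\delta}$ such that $\gamma^{\delta}_{t'}<\delta$ whenever $s\subseteq t'\subseteq t$. A condition included in $L^{\delta}$ forces that $\dot{C}$ is unbounded in $\delta$. By \eqref{NoRank}, we are done unless for every $\delta\in E$ the node $s$ has an escape rank with respect to $(T^{\delta},L^{\delta})$. Assume that this is the case.

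For a node $t$, let $A(t)$ be the set of all $\zeta$ such that, for some $\delta\in E$, the node $t$ has positive rank for $(T^{\delta},L^{\delta})$, $t^{\frown}\zeta\in T^{\delta}$, and $t^{\frown}\zeta$ does not have a smaller rank. This is a union of at most $\omega_1$ many nonstationary sets, so it is nonstationary in $\kappa_{|t|}$.

Choose a countable $N\prec H(\Theta)$ containing $T$, $\phi$, $\gamma$ and $A$ with $\delta:=N\cap\omega_1\in E$. We build a branch of $T^{\delta}$ whose nodes lie in $N$, starting from $s$. If the current node $t$ is in $N$, then so are $S^{\delta}_t$ and $\gamma^{\delta}_t$. By induction $t\in L^{\delta}$, so its rank is positive. By elementarity there is $\zeta\in N\cap\Suc_{S^{\delta}_t}(t)$ outside $A(t)$, and $t^{\frown}\zeta$ has a smaller rank. This produces an infinite descending sequence of ordinals, a contradiction.
\end{proof}

\begin{mylem}\label{NambaInt}
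$\dN_B$ adds a countable set which interleaves $\vec{f}$ on $B$.
\end{mylem}

\begin{proof}
For each $\zeta<\lambda$ of cofinality $\omega$, fix a cofinal $c_{\zeta}\subseteq\zeta$ of ordertype $\omega$. Let $\dot{x}$ name the union of the sets $c_{\zeta}$ for $\zeta$ on the generic branch.

Let $\alpha<\lambda^+$ and let $T$ have a stem of length $m$. Using Fodor's Lemma, we thin out $T$ level by level. At each node $t$ of length $k\geq m$, we keep a stationary set of successors $\zeta>f_{\alpha}(b_k)$ on which the least element of $c_{\zeta}$ above $f_{\alpha}(b_k)$ has a constant value $\eta_t<\kappa_k$. There are fewer than $\kappa_k$ nodes of length $k$. So there is $\beta<\lambda^+$ such that $\sup_{|t|=k}\eta_t<f_{\beta}(b_k)$ for almost all $k$. The resulting condition forces that $\dot{x}$ meets $(f_{\alpha}(n),f_{\beta}(n))$ for almost all $n\in B$.
\end{proof}

We now use the coordinates which the forcing skips.

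\begin{mylem}\label{NambaBound}
$\dN_B$ forces that no countable set interleaves $\vec{f}$, and that $\cf(\lambda^+)>\omega$.
\end{mylem}

\begin{proof}
Let $\dot{x}$ be a name for a function from $\omega$ to $\lambda$ and let $T$ have a stem of length $m$. Apply Lemma \ref{NambaBasic}(2) to the sets of conditions deciding $\dot{x}(l)$, for $l<\omega$, to obtain $T^0\leq^*T$. For $t\in T^0$, let $x_t$ be the set of all values which $T^0_t$ decides for some $\dot{x}(l)$. These sets are countable and they increase with $t$.

Let $n\notin B$ with $n>b_m$, and let $k>m$ be such that $b_{k-1}<n<b_k$. Then $\kappa_{k-1}<\lambda_n<\kappa_k$. Along any branch of $T^0$, the union of the sets $x_{t}\cap\lambda_n$ is countable and hence bounded in $\lambda_n$. So by Lemma \ref{NambaBasic}(1), any $S\leq T^0$ whose stem $t$ has length $k$ has a $\leq^*$-extension for which there is $\xi_{t,n}<\lambda_n$ such that $x_{t'}\cap\lambda_n\subseteq\xi_{t,n}$ for all of its nodes $t'$.

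Only finitely many $n$ belong to a given $k$. By fusion we obtain $T'\leq^*T^0$ in which this has been arranged for every such $n$ and every node $t$ of the corresponding length $k$. There are at most $\kappa_{k-1}$ nodes of length $k$, so $u(n):=\sup_t\xi_{t,n}$ is below $\lambda_n$.

Given $l<\omega$ and $S\leq T'$, there is a node $t'\in S$ of length at least $k$ such that $T^0_{t'}$ decides $\dot{x}(l)$. The decided value lies in $x_{t'}$, so it is not in $[u(n),\lambda_n)$. Therefore $T'$ forces $\im(\dot{x})\cap\lambda_n\subseteq u(n)$ for all $n\notin B$ above $b_m$. Choose $\alpha$ with $u<_{\omega\smallsetminus B}f_{\alpha}$. Then $T'$ forces that $\im(\dot{x})$ misses $(f_{\alpha}(n),\lambda_n)$ for infinitely many $n$, so that it does not interleave $\vec{f}$.

For the second statement, note that if $\{\alpha_l\;|\;l<\omega\}$ were cofinal in $\lambda^+$, then $\bigcup_{l<\omega}\im(f_{\alpha_l})$ would interleave $\vec{f}$.
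\end{proof}

We can now prove the main theorems.

\begin{proof}[Proof of Theorem \ref{ThmB}]
For (1), force with $\dP\times\dA(\mu)$ for a regular $\mu$ above $\theta$ and $2^{\lambda}$, and apply Theorem \ref{MaximalMM} and Lemma \ref{SmallPosets}.

For (2), let $q\in\dQ$ witness that $\dQ$ interleaves $\vec{f}$. By Lemma \ref{Reflect}, $\FA(\dQ\uhr q)$ would make $I(\omega)$ stationary.

For (3), if $B$ is cofinite, then $I(B)=I(\omega)$ is nonstationary. If $B$ is coinfinite, then $\dN_B$ is ssp and does not interleave $\vec{f}$, by Lemmas \ref{NambaSSP} and \ref{NambaBound}. So $\FA(\dN_B)$ holds. By Lemmas \ref{NambaInt}, \ref{NambaBound} and \ref{Reflect}, $I(B)$ is stationary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
Fix a scale $\vec{f}$ in $\Pi$ and work in the extension from Theorem \ref{ThmB}(1). Part (1) follows from Lemma \ref{Sparse}. Part (2) holds because none of the posets in question interleaves $\vec{f}$. For $\PFA^{++}$ and $\SRP$ this is Lemma \ref{Cover}, and for ssp posets of size at most $\theta$ it is part of Theorem \ref{ThmB}(1).

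For (3), let $(g_{\alpha})_{\alpha<\lambda^+}$ be a scale in $\prod_{n\in B}\lambda_n$. There is a club of $\delta<\lambda^+$ such that every $f_{\alpha}$ with $\alpha<\delta$ is $<_B$-below some $g_{\beta}$ with $\beta<\delta$, and conversely. Pick an infinite and coinfinite $B'\subseteq B$. By Theorem \ref{ThmB}(3), stationarily many points $\delta$ of this club lie in $I(B')$. If such a $\delta$ were good for $(g_{\alpha})_{\alpha<\lambda^+}$, a witnessing set of ordertype $\omega_1$ would satisfy the hypotheses of Lemma \ref{GoodNotInt} on $B'$. This contradicts $\delta\in I(B')$. So the scale is not good.
\end{proof}

\begin{mybem}
The full axiom $\MM$ fails in our model. The proofs of Lemmas \ref{NambaSSP} and \ref{NambaInt} also work for $B=\omega$, and by the argument of \cite{CM} the forcing axiom for $\dN_{\omega}$ makes $I(\omega)$ stationary. So a negative answer to the question of \cite{KMS} for $\MM$ itself needs a different witness. On the other hand, by Theorem \ref{ThmB}, a positive answer has to apply $\MM$ to a poset which interleaves a scale on almost all coordinates, and the size of that poset cannot be bounded independently of cardinal arithmetic.
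\end{mybem}

\begin{thebibliography}{99}

\bibitem{Cox}
S.~D. Cox, \emph{Forcing axioms, approachability, and stationary set reflection}, J. Symb. Log. 86 (2021), 499--530; arXiv:1807.06129.

\bibitem{CM}
J.~Cummings and M.~Magidor, \emph{Martin's Maximum and weak square}, Proc. Amer. Math. Soc. 139 (2011), 3339--3348.

\bibitem{FengJech}
Q.~Feng and T.~Jech, \emph{Projective stationary sets and a strong reflection principle}, J. London Math. Soc. 58 (1998), 271--283.

\bibitem{FMS}
M.~Foreman, M.~Magidor and S.~Shelah, \emph{Martin's Maximum, saturated ideals, and non-regular ultrafilters. Part I}, Ann. of Math. 127 (1988), 1--47.

\bibitem{Jakob}
H.~Jakob, \emph{On Friedman's Property}, arXiv:2411.01478 (2024).

\bibitem{KMS}
M.~Kojman, D.~Milovich and S.~Spadaro, \emph{Noetherian type in topological products}, Israel J. Math. 202 (2014), 195--225; arXiv:1012.3966.

\bibitem{KY}
B.~K\"onig and Y.~Yoshinobu, \emph{Fragments of Martin's Maximum in generic extensions}, Math. Log. Q. 50 (2004), 297--302.

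\bibitem{Larson}
P.~Larson, \emph{Separating stationary reflection principles}, J. Symb. Log. 65 (2000), 247--258.

\bibitem{LMS}
J.-P. Levinski, M.~Magidor and S.~Shelah, \emph{Chang's conjecture for $\aleph_{\omega}$}, Israel J. Math. 69 (1990), 161--172.

\bibitem{RubinShelah}
M.~Rubin and S.~Shelah, \emph{Combinatorial problems on trees: partitions, $\Delta$-systems and large free subtrees}, Ann. Pure Appl. Logic 33 (1987), 43--81.

\bibitem{ShelahCA}
S.~Shelah, \emph{Cardinal Arithmetic}, Oxford Logic Guides 29, Oxford University Press, 1994.

\bibitem{Spadaro}
S.~Spadaro, \emph{On two topological cardinal invariants of an order-theoretic flavour}, arXiv:1212.5725 (2012).

\bibitem{Woodin}
W.~H. Woodin, \emph{The Axiom of Determinacy, Forcing Axioms, and the Nonstationary Ideal}, de Gruyter, 1999.

\end{thebibliography}

\end{document}
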